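# Filtering at random observation times by optional stopping: a short proof of the Cvitanić–Liptser–Rozovskii theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cvitanić, Liptser and Rozovskii found the equations of the optimal filter for a Markov volatility process when the price is observed at general random times. We prove their theorem, under the same hypotheses, from Bayes' rule, one application of optional stopping, and the product rule for functions of finite variation. No compensator, martingale representation or change of measure is needed. The proof also shows that the correction term in their update formula always vanishes, and it gives the filter when their assumption on predictable times is dropped.

## 1. Introduction

### Previous results

Frey and Runggaldier [FR] studied the filtering of volatility from prices observed at the jump times of a Cox process, and obtained a Kallianpur–Striebel formula. Cvitanić, Liptser and Rozovskii [CLR, Theorem 3.1] derived exact filtering equations for general observation times.

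Their proof, essentially the same in the preprint and the journal version, is the only one I know in this generality. It has five ingredients:

1. Jacod's formula for the compensator of a marked point process;
2. a semimartingale decomposition of the filter in the observation filtration;
3. the martingale representation theorem for random measures;
4. the identification of the representing integrand as a conditional expectation under the Doléans measure;
5. the structure theorem for predictable processes in a jump filtration.

Martingale methods are also used in later work on related models with predictable jumps [BCC, ST].

Elementary arguments are known for more special signals. Confortola and Fuhrman [CF] treat finite Markov chains with noise-free observation by time discretization. Brandejsky, de Saporta and Dufour [BSD] use Bayes' rule at the jump times of a piecewise deterministic process. See also [AHN] for partially observed marked point processes.

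### What is new

We give a proof of the full theorem that uses none of the five ingredients above. The idea is to condition on the first $k$ observations and kill the signal at the next one. Optional stopping gives a linear identity for the killed law, and dividing by its total mass gives the filtering equation.

The proof also gives two additions to the theorem.

* The update at an observation time is always the plain Bayes formula. In [CLR, Corollary 1] this is obtained under the extra hypothesis that a correction term vanishes. We show that this hypothesis follows from their standing assumptions.
* Without their assumption A.0, the filter is obtained by deleting that term and changing one denominator. In [CLR] it is remarked that A.0 is not essential, but the equations without it are not given.

The individual tools are classical. The ratio formula (6) is familiar from the theory of default times [EJY]. Normalizing a linear evolution between observations is an old idea in point process filtering [R, KKM]. The density computation (5) also occurs in [CLR]. Both (5) and (6) are proved below.

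## 2. Setting and statement

### The model

Let $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfy the usual conditions. The signal $\theta$ is a real càdlàg $(\mathcal F_t)$-Markov process with generator $\mathcal L$, which may depend on time. In [CLR] it is a jump diffusion. The log-price is

$$
X_t=X_0+\int_0^t\big(r-\tfrac12v^2\big)(\theta_s)\,ds+\int_0^t v(\theta_s)\,dB_s ,
$$

where $B$ is a Brownian motion, $X_0$ is constant, $r$ and $v$ are bounded Borel functions, and $v>0$. Let $\rho_{s,t}$ be the normal density with mean $\int_s^t(r-\frac12v^2)(\theta_u)\,du$ and variance $\int_s^tv^2(\theta_u)\,du$.

The observation times are stopping times with $\tau_0=0$, $\tau_k\uparrow\infty$, and $\tau_k<\tau_{k+1}$ whenever $\tau_k<\infty$. Put

$$
N_t=\sum_{k\ge1}1_{\{\tau_k\le t\}},\qquad 
\mathcal G(k)=\sigma\big((\tau_j,X_{\tau_j}):j\le k\big),
$$

with a dummy mark when $\tau_j=\infty$. Let $\mathcal G_t$ be generated by the observations $(\tau_j,X_{\tau_j})$ made by time $t$. Null sets are added to these $\sigma$-fields.

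The assumptions of [CLR] are as follows.

* **A.0.** For every finite $(\mathcal G_t)$-predictable time $R$, the probability $P(\Delta N_R\neq0\mid\mathcal G_{R-})$ takes only the values $0$ and $1$.
* **A.1.** $B$ is independent of $(\theta,N)$.
* **A.2.** For each $k$ there is a $\mathcal G(k)$-measurable random measure $\Phi_k$ on $(\tau_k,\infty)$ such that, on this interval,
$$P\big(\tau_{k+1}\in dt\mid\sigma(\theta)\vee\mathcal G(k)\big)=\phi(\tau_k,t)\,\Phi_k(dt).$$

In [CLR] the measure $\Phi_k$ is assumed integrable. We need only that it is finite on bounded intervals.

Fix a bounded Borel function $f$ in the domain of $\mathcal L$, with $\int_0^tE|\mathcal Lf(\theta_s)|\,ds<\infty$ for all $t$. All we use about $\mathcal L$ is that

$$
M_t=f(\theta_t)-\int_0^t\mathcal Lf(\theta_s)\,ds\quad\text{is a càdlàg }(\mathcal F_t)\text{-martingale}. \tag{1}
$$

Thus the domain may be taken in the extended sense, in which $M$ is only required to be a local martingale: the bound $E\sup_{s\le t}|M_s|<\infty$ then makes it a martingale. For the jump diffusion of [CLR] and $f\in C_b^2$, property (1) follows from Itô's formula, and their proof starts from it too.

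### Notation

Fix $k\geq 0$, work on $\{\tau_k<\infty\}$, and write

$$
\tau=\tau_k,\qquad T=\tau_{k+1},\qquad Y=X_T,\qquad \mathcal H=\mathcal G(k),\qquad \Phi=\Phi_k .
$$

Let $P_k$ and $E_k$ refer to a regular conditional law of $(\theta,T,Y)$ given $\mathcal H$. As usual, $\phi$ is taken jointly measurable, and conditional expectations that depend on parameters are computed from regular conditional laws.

The filter is $\pi_t(g)=E[g(\theta_t)\mid\mathcal G_t]$, and $\pi_{\tau_j}$ is the conditional law of $\theta_{\tau_j}$ given $\mathcal G(j)$. We use the càdlàg version of $\pi(f)$. The proof constructs it and checks that it has these values at the times $\tau_j$.

The structure functions of [CLR] are

$$
\psi_k(f;t,y,\theta_\tau)=E\big[f(\theta_t)\rho_{\tau,t}(y-X_\tau)\phi(\tau,t)\mid\sigma(\theta_\tau)\vee\mathcal H\big],
\qquad \bar\psi_k=\int\psi_k\,dy .
$$

They enter only through their integrals against $\pi_\tau$. By the tower property these are

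$$
\begin{aligned}
q_f(t,y)&:=\pi_\tau(\psi_k(f;t,y))=E_k\big[f(\theta_t)\rho_{\tau,t}(y-X_\tau)\phi(\tau,t)\big],\\
\bar q_f(t)&:=\pi_\tau(\bar\psi_k(f;t))=\int q_f(t,y)\,dy .
\end{aligned}
$$

Define $q_1$ and $\bar q_1$ by taking $f\equiv1$, and note that $|q_f|\le\|f\|_\infty q_1$. Finally, put

$$
c_t=\bar q_f(t)-\pi_{t-}(f)\,\bar q_1(t),\qquad
D_t=\int_{[t,\infty)}\bar q_1\,d\Phi+P_k(T=\infty),\qquad
\mathcal M_t=\frac{c_t}{D_t}, \tag{2}
$$

with $\mathcal M_t=0$ when $D_t=0$.

This is the quantity $\mathcal M_k(f;t,\pi_t)$ of [CLR]. There the term $P_k(T=\infty)$ is absent, because $\Phi$ dominates the whole conditional law of $T$. Keeping it allows the observations to stop.

### The theorem

**Theorem 1** ([CLR, Theorem 3.1]). *Assume A.0–A.2. For every $k$, almost surely,*

$$
\pi_T(f)=\frac{q_f(T,Y)}{q_1(T,Y)}-\mathcal M_T\,\Phi(\{T\})\qquad\text{if }T<\infty, \tag{3}
$$

$$
d\pi_t(f)=\pi_t(\mathcal Lf)\,dt-\mathcal M_t\,\Phi(dt)\qquad\text{on }(\tau,T). \tag{4}
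$$

We prove the following stronger statement. Let $S_t=P_k(T>t)$.

**Theorem 2.** *Assume A.1 and A.2. For every $k$, the following hold almost surely.*

**(a)** *If $T<\infty$, then $\pi_T(f)=q_f(T,Y)/q_1(T,Y)$.*

**(b)** *On $(\tau,T)$ we have $S_t>0$ and*
$$d\pi_t(f)=\pi_t(\mathcal Lf)\,dt-\frac{c_t}{S_t}\,\Phi(dt).$$

**(c)** *If A.0 also holds, then $S_t=D_t$ on $(\tau,T)$, and $c_T\,\Phi(\{T\})=0$ if $T<\infty$.*

Parts (a) and (c) give (3). Parts (b) and (c) give (4).

## 3. Proof of Theorem 2

We use one fact about the observation filtration, which is immediate from its definition.

> $(*)$ On $\{t<T\}$, every event of $\mathcal G_t$ agrees with an event of $\mathcal H$. On $\{\tau\le t\}$, every event of $\mathcal H$ agrees with an event of $\mathcal G_t$.

Indeed, in the first case at most the first $k$ observations have been made by time $t$, and in the second case all of them have.

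### Proof of (a): Bayes' rule

By A.1, conditionally on $(\theta,N)$, the times $\tau_j$ are constants and $X$ is a Gaussian process with independent increments. So, given $(\theta,N)$ and $\mathcal H$, the mark $Y$ has density $\rho_{\tau,T}(\cdot-X_\tau)$ when $T<\infty$. By A.2, given $\theta$ and $\mathcal H$, the time $T$ has density $\phi(\tau,\cdot)$ with respect to $\Phi$.

Integrating out $Y$, then $T$, then $\theta$, we obtain

$$
E_k\big[f(\theta_T)\,h(T,Y);\,T<\infty\big]=\iint h(t,y)\,q_f(t,y)\,dy\,\Phi(dt) \tag{5}
$$

for every bounded $\mathcal H\otimes\mathcal B(\mathbb R^2)$-measurable $h$. The same holds with $1$ in place of $f$. In particular, $0<q_1(T,Y)<\infty$ almost surely on $\{T<\infty\}$.

Let $w=q_f/q_1$ where $0<q_1<\infty$, and $w=0$ elsewhere. This function is bounded. The right side of (5) is unchanged when $(f,h)$ is replaced by $(1,wh)$, so

$$
E_k\big[f(\theta_T)h(T,Y);\,T<\infty\big]=E_k\big[w(T,Y)h(T,Y);\,T<\infty\big].
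$$

Since $\mathcal G(k+1)=\mathcal H\vee\sigma(T,Y)$, this proves (a).

### Proof of (b): stop and normalize

*The filter is a ratio.* Write $S_{t-}=P_k(T\ge t)$, also for $t=\infty$. The set of $t$ where this vanishes is an upper interval carrying no mass under the conditional law of $T$. Hence, almost surely,

$$S_t\ge S_{T-}>0\qquad\text{for all }t<T.$$

Put $u_t(g)=E_k[g(\theta_t);\,T>t]$. Fix $t$ and $g$ with $E|g(\theta_t)|<\infty$. By $(*)$, $\pi_t(g)$ agrees on $\{\tau\le t<T\}$ with an $\mathcal H$-measurable variable $Z$. For $A\in\mathcal H$, the event $A\cap\{\tau\le t<T\}$ lies in $\mathcal G_t$, so $g(\theta_t)$ and $Z$ have the same integral over it. This says that $u_t(g)=ZS_t$ on $\{\tau\le t\}$. Thus

$$
\pi_t(g)=u_t(g)/S_t\qquad\text{a.s. on }\{\tau\le t<T\}. \tag{6}
$$

*The numerator satisfies a linear identity.* Apply optional stopping to (1) at $\tau\wedge t$ and $T\wedge t$. Since $\mathcal H\subset\mathcal F_\tau$, Fubini's theorem gives, on $\{\tau\le t\}$,

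$$
u_t(f)+E_k[f(\theta_T);\,T\le t]=E_kf(\theta_{T\wedge t})=E_kf(\theta_\tau)+\int_\tau^tu_s(\mathcal Lf)\,ds .
$$

By (5), the second term on the left is $\int_{(\tau,t]}\bar q_f\,d\Phi$. Therefore $u_t(f)$ has the version $U_t$ below. The formula for $S_t$ is (5) with $f\equiv1$:

$$
U_t=E_kf(\theta_\tau)+\int_\tau^tu_s(\mathcal Lf)\,ds-\int_{(\tau,t]}\bar q_f\,d\Phi,
\qquad
S_t=1-\int_{(\tau,t]}\bar q_1\,d\Phi . \tag{7}
$$

Both processes are càdlàg and of locally finite variation. By right-continuity, $|U_t|\le\|f\|_\infty S_t$ for all $t\ge\tau$ simultaneously.

By (6), we may take $\pi_t(f)=U_t/S_t$ on $[\tau,T)$. This equals $E_kf(\theta_\tau)$ at $\tau$, and it has a left limit at $T$ when $T<\infty$. Doing this for every $k$ gives the required càdlàg version of $\pi(f)$.

*Divide.* On $(\tau,T)$, the Stieltjes product rule for $U=S\,\pi(f)$ reads $dU_t=S_t\,d\pi_t(f)+\pi_{t-}(f)\,dS_t$. Substituting (7) gives

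$$
S_t\,d\pi_t(f)=u_t(\mathcal Lf)\,dt-c_t\,\Phi(dt).
$$

Divide by $S_t$ and use (6) with $g=\mathcal Lf$, which is allowed for almost every $t$. This proves (b).

### Proof of (c): the role of A.0

We first show that under A.0, almost surely,

$$
S\text{ can jump only to }0. \tag{8}
$$

For rational $p\in(0,1)$ and an integer $n\ge1$, let

$$
Q=\inf\{t\ge\tau:S_t\le p\},\qquad R=Q\wedge n,
$$

with $Q=\infty$ if $\tau=\infty$. Every jump time of $S$ exceeds $\tau$ and equals one of these countably many $\mathcal H$-measurable times $R$.

Since $S_\tau=1$, we have $Q>\tau$ when $\tau<\infty$. Hence $R$ is predictable: it is announced by the times $(\tau\vee(Q-1/j))\wedge(n-1/j)$, $j\ge1$, which are $(\mathcal G_t)$-stopping times by $(*)$.

By A.0, the event $J=\{\Delta N_R\ne0\}$ equals $\{P(J\mid\mathcal G_{R-})=1\}$ almost surely, so $J\in\mathcal G_{R-}$. This $\sigma$-field is generated by $\mathcal G_0$ and the events $A\cap\{t<R\}$ with $A\in\mathcal G_t$. By $(*)$, each generator agrees on $\{R\le T\}$ with an event of $\mathcal H$. So $J$ agrees there with some $C\in\mathcal H$, and therefore

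$$
\{T=R\}=C\cap\{T\ge R\}\qquad\text{a.s. on }\{\tau<R\}.
$$

Condition on $\mathcal H$, still on $\{\tau<R\}$. On $C$ we get $S_R=P_k(T>R)=0$. Off $C$ we get $S_{R-}-S_R=P_k(T=R)=0$. This proves (8).

For $\tau<t<T$ we have $S_t>0$. Hence $S_t=S_{t-}$ by (8), and $S_{t-}=D_t$ by (7) and (2). This is the first assertion of (c).

For the second, let $T<\infty$. If $S$ is continuous at $T$, then

$$
|c_T|\,\Phi(\{T\})\le2\|f\|_\infty\,\bar q_1(T)\,\Phi(\{T\})=2\|f\|_\infty(S_{T-}-S_T)=0 .
$$

Otherwise $S_T=0$ by (8), and so $U_T=0$. Taking jumps at $T$ in (7) then gives

$$
c_T\,\Phi(\{T\})=U_{T-}-\pi_{T-}(f)\,S_{T-}=0 .
$$

This completes the proof of Theorem 2, and hence of Theorem 1. $\qquad\blacksquare$

## 4. An example without A.0

The difference between the two theorems matters when A.0 fails. Let $\theta_t\equiv\theta_0$ be uniform on $\{0,1\}$ and independent of $B$. Let $r$ and $v$ be constant, and let $\tau_j=j+\theta_0$ for $j\ge1$. Then A.1 holds, and A.2 holds with $\Phi_0=\delta_1+\delta_2$ and $\Phi_j=\delta_{\tau_j+1}$ for $j\ge1$.

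Take $k=0$ and a bounded smooth $f$ with $f(0)=0$ and $f(1)=1$. Then $\mathcal Lf=0$ and

$$
\pi_{1-}(f)=\tfrac12,\qquad c_1=-\tfrac14,\qquad D_1=1,\qquad S_1=\tfrac12 .
$$

The presence or absence of an observation at time $1$ reveals $\theta_0$, so $\pi_1(f)=\theta_0$. Parts (a) and (b) of Theorem 2 give the correct values $0$ and $1$. Formulas (3) and (4) would give $\frac14$ and $\frac34$. So A.0 cannot simply be deleted from Theorem 1.
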